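\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\def\F{{\cal F}}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{{\bf Proof }}{{\vskip 0.1cm \hfill$\Box$}}

\begin{document}
\centerline{\LARGE \sf The Yamada--Watanabe theorem with skew reflection}
\vspace{0.4cm}
\centerline{\LARGE \sf on a curve: existence, uniqueness and counterexamples}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:} Let $\sigma$ be $\frac12$-H\"older and $b$ Lipschitz in space, let $\gamma$ be a Lipschitz curve, and let $p\in(0,1)$. Without assuming ellipticity we prove that
$$
X_t=x+\int_0^t\sigma(s,X_s)dW_s+\int_0^tb(s,X_s)ds+(2p-1)\ell^0_t(X-\gamma)
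$$
always has a strong solution, but that pathwise uniqueness is false in general. For every $p\ne\frac12$ it fails for $\sigma(x)=x$, $b=0$ and a $C^\infty$ curve. For smooth data it does hold if $b(t,\gamma(t))-\gamma'(t)$ changes sign locally finitely often, hence for all analytic data. On the line $\gamma(t)=t$, with $b=0$, it holds if $\sigma$ is H\"older in $(t,x)$ of any order above $\frac12$. At the order $\frac12$ it holds for $p$ near $\frac12$ and can fail for every $p>\frac23$.

\section{Introduction}
We study one dimensional diffusions with possibly degenerate coefficients which are skew reflected on a deterministic curve. The curve models a moving permeable membrane. The simplest example is the skew Brownian motion \cite{HS}. Stochastic calculus with local times on curves was developed in \cite{Pes}.

\subsection{Motivations}
By the theorem of Yamada and Watanabe \cite{YW}, a scalar equation with $\frac12$-H\"older diffusion coefficient and Lipschitz drift is pathwise unique, however degenerate the noise may be. Trutnau \cite{Tr2} raised the general problem of extending this theorem to equations with skew reflection on a curve. He noted that neither weak existence nor uniqueness was known in this generality, and that they might fail. For squared Bessel and Cox--Ingersoll--Ross (CIR) processes he proved weak existence in various cases \cite{Tr1}, and pathwise uniqueness under a one-sided bound on the velocity of the curve \cite{Tr2}.

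The general results known to us avoid the combination of degeneracy and motion. For uniformly elliptic coefficients, Le Gall \cite{LG2} treats fixed levels, and \'Etor\'e and Martinez \cite{EM} treat $C^1$ curves. Menoukeu-Pamen, Ouknine and Tangpi \cite{MOT} allow $\sigma$ to vanish, but then the levels are fixed and the whole drift is an integral of local times. On the negative side, Barlow and Perkins \cite{BP} showed that an equation with local time driven by a prescribed continuous semimartingale can have several solutions.

Here we answer the general problem: existence always holds, and uniqueness fails even for very regular data. We also give conditions which restore uniqueness.

\subsection{The SDE: assumptions and explanations}
\subsubsection{The SDE and its special cases}
For $p\in(0,1)$ we consider
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(s,X_s)dW_s+\int_0^tb(s,X_s)ds+(2p-1)\ell^0_t(X-\gamma),
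\end{equation}
where $\ell^0$ is the symmetric semimartingale local time. Throughout, $\sigma$ is continuous, $b$ is Borel, $\gamma$ is locally Lipschitz, and on each bounded time interval there is a constant $K$ with
\begin{equation}\label{yw}
\begin{gathered}
|\sigma(t,x)-\sigma(t,y)|^2\le K(|x-y|+|x-y|^2),\\
|b(t,x)-b(t,y)|\le K|x-y|,\qquad |b(t,0)|\le K.
\end{gathered}
\end{equation}
This includes the squared Bessel, CIR and Black--Scholes equations.

\subsubsection{The singularity of the SDE}
Our conditions involve the noise on the curve, the drift relative to the curve, and a ratio which measures the skewness:
$$
a(t):=\sigma(t,\gamma(t)),\qquad v(t):=b(t,\gamma(t))-\gamma'(t),\qquad \kappa:=\frac{p\wedge(1-p)}{p\vee(1-p)}.
$$
A change of scale removes the local time but creates a jump of the drift, proportional to $v(t)$. This jump is harmless if $(2p-1)v\ge0$, which is the type of condition found in \cite{Tr2}, or if $a\neq0$. The difficulty lies at the zeros of $a$ when the jump has the other sign.

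\subsection{Existence, uniqueness and non-uniqueness results}
Equation (\ref{sde}) always has a minimal and a maximal solution, and both are strong (Theorem \ref{exist}). They may differ, for two distinct reasons.

{\it Oscillation of the curve.} For every $p\ne\frac12$ there is a $C^\infty$ curve $\gamma$ such that
$$
dX_t=X_tdW_t+(2p-1)d\ell^0_t(X-\gamma),\qquad X_0=0,
$$
has a strong solution besides $X\equiv0$ (Theorem \ref{smooth}). So even It\^o's uniqueness theorem does not extend to (\ref{sde}). For smooth data such a failure requires a time at which sign changes of $v$ accumulate and both $a$ and $v$ vanish to infinite order. In particular, pathwise uniqueness holds for analytic data (Corollary \ref{explicit}).

{\it The exponent $\frac12$.} Suppose that $v$ is continuous and has no zeros. If $\sigma$ is H\"older in $(t,x)$ of order $\alpha>\frac12$, pathwise uniqueness holds for all $p$ (Corollary \ref{explicit}). If $\alpha=\frac12$, it holds on any given bounded interval for $p$ close enough to $\frac12$ (Theorem \ref{small}). But for every $p>\frac23$ it fails for some $\frac12$-H\"older $\sigma$, with $b=0$ and $\gamma(t)=t$ (Theorem \ref{line}). For this $\sigma$ the equation passes from uniqueness to non-uniqueness as $p$ increases.

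Corollary \ref{explicit} also gives uniqueness, for all $p$, for time independent coefficients with a constant curve, and for the CIR process with any analytic curve. We do not know whether $\frac23$ is the smallest possible constant in Theorem \ref{line}. We do not treat moduli weaker than (\ref{yw}), or curves which are merely of bounded variation.

\subsubsection{The method for proving pathwise uniqueness}
As in \cite{Wein} and \cite{Tr2}, the supremum and the infimum of two solutions are solutions, so it suffices to determine one expectation at each time. A Gronwall argument is not available when the jump has the wrong sign. We instead couple two {\it independent} solutions, in the spirit of the coupling method for regularity (see e.g. \cite{LR}). For $p>\frac12$ and $\gamma\equiv0$ we evaluate along the pair the function
$$
\Phi(x,y)=(x-y)(x^+-y)^{\kappa-1},\qquad x>y.
$$
This gives a H\"older estimate of order $\kappa$ whose constant does not depend on $\sigma$ (Lemma \ref{holder}). With it we can modify the equation near its singular times and control the error. The result is a general criterion in terms of the Hausdorff measure ${\cal H}^\kappa$ (Theorem \ref{criterion}).

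\subsubsection{The two counterexamples}
In Section \ref{three} the coefficient is self-similar over a Cantor set of times. A particle makes many attempts to keep up with the line, and each attempt is a small copy of the whole construction. As for a branching process, a second solution appears when a reproduction number exceeds one. This number can be made close to $(2p-1)/(1-p)$.

In Section \ref{four} a rapidly moving membrane imitates an ordinary drift of total mass $m$. Averaging many membranes into a drift is a known idea (see \cite{LG2}, \cite{APP}), and so is transport by a travelling potential (see \cite{Rei}). We alternate the two. Sweeping the drift across the line raises the mass from $m$ to almost $(e^{2m}-1)/2$. By iteration an arbitrarily weak membrane becomes an almost perfect reflector.

\section{Existence and pathwise uniqueness in the degenerate case}\label{two}
Filtrations satisfy the usual conditions. The letters $c,C$ denote positive constants which may change from line to line. The local time is normalized by $d|Y|=sgn(Y)dY+d\ell^0(Y)$ with $sgn(0)=0$. A {\it solution} is a continuous semimartingale which satisfies (\ref{sde}) with some $\F_t$-Brownian motion $W$. It is {\it strong} if it is adapted to the completed filtration of $W$.

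Passing to $Y=X-\gamma$, and to $-Y$ if necessary, {\it we assume in this section that $\gamma\equiv0$ and $p\ge\frac12$}. The theorems and the corollary then carry over to the general case. Now $a=\sigma(\cdot,0)$ and $v=b(\cdot,0)$. Put
$$
S(y):=\kappa y^+-y^-,\qquad \theta(y):=\I_{\{y<0\}}+\tfrac{1+\kappa}2\I_{\{y=0\}}+\kappa\I_{\{y>0\}}.
$$
Tanaka's formula gives $dS(Y)=\theta(Y)\{dY-(2p-1)d\ell^0(Y)\}$ for every continuous semimartingale $Y$. Hence $Y$ is a solution if and only if $Z=S(Y)$ satisfies
\begin{equation}\label{z}
dZ_t=\theta(Y_t)\{\sigma(t,Y_t)dW_t+b(t,Y_t)dt\}.
\end{equation}
We always write $Z=S(Y)$, $\tilde Z=S(\tilde Y)$, and so on. By linear growth, all moments are finite.

\begin{lem}\label{zero}
Let $dZ_t=\theta(Y_t)\sigma(t,Y_t)dW_t+\vartheta_tb(t,Y_t)dt$, where $\vartheta$ is progressive with values in $[\kappa,1]$.
\begin{itemize}
\item[(i)] Let $\tau\le T$ be a stopping time and $r_h^2:=h^2+\int_\tau^{\tau+h}a^2ds$. For small $h$ we have $E[\sup_{t\le h}Y_{\tau+t}^4|\F_\tau]\le Cr_h^4$ on $\{Y_\tau=0\}$.
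\item[(ii)] $\int_0^\infty\I_{\{Y_t=0\}}|v(t)|dt=0$ a.s.
\end{itemize}
\end{lem}
\begin{proof}
(i) Call the conditional expectation $n^4$. By (\ref{yw}) and the Burkholder--Davis--Gundy inequality, $n\le C(r_h^2+hn+hn^2)^{1/2}+Ch(1+n)$. For small $h$ this implies $n\le Cr_h$.

(ii) Suppose not. By Fubini's theorem and Lebesgue's density theorem there is a Lebesgue point $t_0$ of $v$ with $v(t_0)\ne0$ and $P(Y_{t_0}=0)>0$, such that a.s. on $\{Y_{t_0}=0\}$ the time $t_0$ is a density point of the zero set of $Y$. Condition on this event and shift time so that $t_0=0$. By (i), $|E Z_h|\ge\kappa|v(0)|h-o(h)$, and so $h\le C\|Z_h\|_2$. Since $\sigma^2(t,y)\ge\frac12a^2(t)-K(|y|+y^2)$, It\^o's isometry and (i) give
$$
r_h^2\le C(\|Z_h\|_2^2+h^2+hr_h).
$$
Therefore $\|Z_h\|_4\le Cr_h\le C\|Z_h\|_2$. By the Cauchy--Schwarz inequality, $P(Z_h\ne0)\ge c$ for all small $h$. This contradicts the density property.
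\end{proof}

The next lemma is a variant of known arguments, cf. \cite{LG1}, \cite{MOT}.
\begin{lem}\label{lattice}
Let $Y$ be a solution. Let $\tilde Y$ be a solution with the same Brownian motion and with drift $b-v+\tilde v$, where $\tilde v=v$ or $\tilde v=0$. Then, with a martingale $M$,
\begin{equation}\label{l1}
d|Z-\tilde Z|\le dM+C|Z-\tilde Z|dt+sgn(Z-\tilde Z)\{\theta(Y)v-\theta(\tilde Y)\tilde v\}dt.
\end{equation}
If $\tilde v=v$, then $Y\vee\tilde Y$ and $Y\wedge\tilde Y$ are solutions.
\end{lem}
\begin{proof}
Let $D=Y-\tilde Y$. By (\ref{yw}), $\int_0^t\I_{\{D\neq0\}}|D|^{-1}d\langle D\rangle<\infty$. By the occupation times formula, both one-sided local times of $D$ at zero vanish. As $\kappa D^+\le(Z-\tilde Z)^+\le D^+$, each downcrossing of $[0,\varepsilon]$ by $Z-\tilde Z$ is one by $D$. The downcrossing theorem \cite[VI.(1.10)]{RY} shows that the right local time of $Z-\tilde Z$ at zero vanishes. The left one vanishes likewise. Both claims now follow from Tanaka's formula and (\ref{z}), because $\theta(y)(b(t,y)-v(t))$ is Lipschitz in $y$.
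\end{proof}

\begin{lem}\label{compact}
Let $\theta_n:\R\to[\kappa,1]$ be Borel and equal to $\theta$ outside $[-\frac1n,\frac1n]$. Suppose that
$$
Z^n_t=S(y)+\int_0^t\theta_n(Y^n_s)\{\sigma(s,Y^n_s)dW^n_s+b(s,Y^n_s)ds\}+e^n_t,
$$
where $e^n$ is continuous and adapted, and $E\sup_{t\le T}|e^n_t|^4\to0$ for all $T$. Then $(Y^n,W^n)$ is tight, and every limit in law is a solution starting from $y$.
\end{lem}
\begin{proof}
Let $M^n$ be the stochastic integral. By Gronwall's inequality, the fourth moments of $\sup_{t\le T}|Z^n_t|$ are bounded. Hence
$$
\Big(Z^n,\ W^n,\ M^n,\ \int_0^\cdot\theta_n(Y^n)ds,\ \int_0^\cdot\theta_n^2(Y^n)ds\Big)
$$
is tight. By Skorokhod's representation we may assume that a subsequence converges a.s. to $(Z,W,M,\int\vartheta ds,\int\vartheta^{*}ds)$. Here $\vartheta\in[\kappa,1]$ and $\vartheta^{*}\in[\kappa^2,1]$, and these equal $\theta(Y)$ and $\theta^2(Y)$ a.e. on $\{Y\ne0\}$. In the filtration of the limit, $W$ is a Brownian motion and $M$ is a martingale, with
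$$
d\langle M\rangle=\vartheta^{*}\sigma^2(t,Y)dt,\quad d\langle M,W\rangle=\vartheta\sigma(t,Y)dt,\quad dZ=dM+\vartheta b(t,Y)dt.
$$
By the occupation times formula, $\sigma(t,Y_t)=0$ a.e. on $\{Y=0\}$. Thus $M-\int\theta(Y)\sigma(s,Y)dW$ has zero bracket. By Lemma \ref{zero}(ii), $\vartheta b(t,Y)=\theta(Y)b(t,Y)$ a.e. So (\ref{z}) holds.
\end{proof}

\begin{theo}\label{exist}
For every starting point, (\ref{sde}) has strong solutions $\underline X$ and $\overline X$ such that $\underline X\le X\le\overline X$ for every solution $X$ with the same starting point and Brownian motion.
\end{theo}
\begin{proof}
For continuous $\theta_n$ and $e^n=0$, the coefficients in Lemma \ref{compact} are continuous in space and of linear growth. So these equations have weak solutions (\cite[Theorem 6.1.7]{SV} and truncation). By Lemma \ref{compact}, the set of laws of solutions $(Y,W)$ is nonempty and compact. Let $\overline Y$ maximize $E\int_0^\infty e^{-t}\arctan Y_t\,dt$.

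As in \cite{YW}, realize $\overline Y$ and any solution $Y$ with one Brownian motion $W$, conditionally independently given $W$. Since $Y\vee\overline Y$ is a solution, maximality forces $Y\le\overline Y$. If $Y$ is a second copy of $\overline Y$, we get $Y=\overline Y$. Hence $\overline Y$ is an adapted functional of $W$. The minimal solution is obtained in the same way.
\end{proof}

We call a compact interval {\it good} if pathwise uniqueness holds on each of its subintervals for every initial value. On a good interval the solution is unique in law and Markov, also for random initial values. Let $N$ be the closed set of times which have no good neighborhood in $\R^+$. The union of two adjacent good intervals is good. So every compact interval disjoint from $N$ is good.

\begin{lem}\label{good}
A compact interval $I$ is good in each of the following cases:
\begin{itemize}
\item[(i)] $v\ge0$ a.e. on $I$, or $a\equiv0$ on $I$.
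\item[(ii)] $|v|\le Ca^2$ a.e. on $I$. This holds if $a$ has no zero in $I$.
\item[(iii)] $v\le-c$ a.e. on $I$, and $\sigma$ is locally H\"older in $(t,x)$ of order $\alpha>\frac12$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $v\ge0$, the last term in (\ref{l1}) is nonpositive, and Gronwall's inequality applies. If $a\equiv0$, then $\int_I\I_{\{Y\ne0\}}|Y|^{-1}d\langle Y\rangle<\infty$. So the local time vanishes and \cite{YW} applies.

(ii) Choose $\eta>0$ such that $|\sigma(t,y)|\ge|a(t)|/2$ for $|y|\le\eta a^2(t)$. Put $b_1(t,y)=v(t)(1-|y|/(\eta a^2(t)))^+$, and $b_1=0$ where $a=0$. Then $b_1$ is $\sigma$ times a bounded function. For a.e. $t$, the function $b-b_1$ is uniformly Lipschitz and vanishes at $y=0$. By (i) and Girsanov's theorem, the law of a solution is unique. Apply this to the supremum and the infimum of two solutions.

(iii) Let $\tau$ be the separation time of two solutions with the same initial value. We work on the event that they do separate. By (ii), $a(\tau)=0$. Suppose that $Y_\tau=0$. Let $m_h=h+\sup_{t\le h}|Z_{\tau+t}|$, and let $M$ be the martingale part of $Z_{\tau+\cdot}$. Then $\langle M\rangle_h\le Cm_h^{1+2\alpha}$ for small $h$. Writing $M$ as a time changed Brownian motion, we get $\sup_{t\le h}|M_t|=o(m_h)$ a.s. Hence $m_h=O(h)$ and $Z_{\tau+h}\le-\kappa ch+o(h)$. So both solutions are negative just after $\tau$.

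Whatever the value of $Y_\tau$, it follows that $\tau':=\inf\{t:\theta(Y_t)\ne\theta(\tilde Y_t)\}>\tau$. But (\ref{l1}), stopped at $\tau'$, gives $Y=\tilde Y$ up to $\tau'$. So the event is null.
\end{proof}

The following estimate is the key to our criterion.
\begin{lem}\label{holder}
Let $v\le0$ a.e. on $[0,T]$. Replace $2p-1$ in (\ref{sde}) by a step function $\beta(t)$ with values in $\{0,2p-1\}$, and suppose that $[0,T]$ is good for this equation. Then $U(t,y):=E[\arctan Y_T|Y_t=y]$ satisfies
$$
|U(t,x)-U(t,y)|\le\pi e^{2KT}|x-y|^\kappa.
$$
\end{lem}
\begin{proof}
Let $Y,\tilde Y$ be independent solutions starting at time $t$ from $x>y$, and let $\tau$ be their meeting time. Before $\tau$ the semimartingales $D=Y-\tilde Y$ and $R=Y^+-\tilde Y$ are strictly positive. We apply It\^o's formula to $\Phi(Y,\tilde Y)=DR^{\kappa-1}$.

Both local times grow only when $D=R$. The coefficient of $d\ell^0(Y)$ is $R^{\kappa-1}\{\beta-(1-\kappa)\frac{1+\beta}2\}$. It is zero if $\beta=2p-1$ and nonpositive if $\beta=0$. The coefficient of $d\ell^0(\tilde Y)$ is $-\kappa\beta R^{\kappa-1}\le0$.

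By independence there is no mixed second order term. For $x\ge0$ we have $\Phi=(x-y)^\kappa$, and for $x\le0$ we have $\Phi=|y|^\kappa-|x||y|^{\kappa-1}$. In both regions $\partial_{xx}\Phi\le0$ and $\partial_{yy}\Phi\le0$.

It remains to bound $b(s,x)\partial_x\Phi+b(s,y)\partial_y\Phi$. In the first region it is at most $K\Phi$. In the second it equals
$$
\Phi\cdot\Big\{\frac{b(s,x)-b(s,y)}{x-y}+(1-\kappa)\frac{b(s,y)}{|y|}\Big\}\le2K\Phi,
$$
since $b(s,y)\le v(s)+K|y|\le K|y|$. By localization and Fatou's lemma,
$$
E[\Phi(Y_T,\tilde Y_T);\tau>T]\le e^{2KT}\Phi(x,y)\le e^{2KT}(x-y)^\kappa.
$$
The process which follows $\tilde Y$ up to $\tau$ and $Y$ afterwards is a solution starting from $y$. Hence $U(t,x)-U(t,y)=E[\arctan Y_T-\arctan\tilde Y_T;\tau>T]$. Finally, $0\le\arctan x-\arctan y\le\pi\Phi(x,y)$. This is clear for $x\ge0$. For $x<0$, convexity of $\arctan$ on $(-\infty,0]$ bounds the difference by $(x-y)|y|^{-1}\arctan|y|$.
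\end{proof}

\begin{lem}\label{blocks}
Let $v\le0$ a.e. on $[0,T]$. Let $J_i=[s_i,t_i]\subset[0,T]$ be finitely many non-overlapping intervals, such that the closures of the remaining intervals of $[0,T]$ are good. Modify the equation on the $J_i$, either by replacing $b$ with $b-v$ or by dropping the local time, and let $U$ belong to the modified equation. Let $Y$ solve the original equation with $Y_0=y$. Let $Y^i$ solve the modified one on $J_i$, with the same Brownian motion and $Y^i_{s_i}=Y_{s_i}$. Then
\begin{equation}\label{error}
|E\arctan Y_T-U(0,y)|\le\pi e^{2KT}\sum_iE|Y_{t_i}-Y^i_{t_i}|^\kappa.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{good}(i) and \cite{YW}, $[0,T]$ is good for the modified equation. By the Markov property, $EU(t,Y_t)$ is constant on each remaining interval, and $EU(s_i,Y_{s_i})=EU(t_i,Y^i_{t_i})$. Sum over $i$ and use Lemma \ref{holder}.
\end{proof}

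\begin{rem}\label{conclude}
Suppose that the $J_i$ can be chosen to make the right hand side of (\ref{error}) arbitrarily small, uniformly in $Y$. Then $E\arctan Y_T$ is the same for all solutions starting from $y$. Applied to $Y\vee\tilde Y$ and $Y\wedge\tilde Y$, this gives $Y_T=\tilde Y_T$ a.s.
\end{rem}

We can now state the general criterion. We say that $v$ {\it changes sign finitely often} on $I$ if $V(t):=\int_0^tv\,ds$ is piecewise monotone on $I$.
\begin{theo}\label{criterion}
Let $v$ change sign finitely often on the compact interval $I$. If ${\cal H}^\kappa(V(N\cap I))=0$, then $I$ is good.
\end{theo}
\begin{proof}
By Lemma \ref{good}(i) it suffices to treat an arbitrary subinterval on which $v\le0$. We write it as $[0,T]$. Cover the compact set $V(N\cap[0,T])$ by finitely many open intervals $O_i$ with $\sum|O_i|^\kappa<\varepsilon$. Since $\kappa\le1$, we may merge them until their closures are disjoint. As $V$ is monotone, $J_i=[0,T]\cap V^{-1}(\overline{O_i})$ is an interval. The closures of the remaining intervals do not meet $N$.

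Replace $b$ by $b-v$ on the $J_i$. By (\ref{l1}) and Gronwall's inequality,
$$
E|Y_{t_i}-Y^i_{t_i}|\le C\int_{J_i}|v|ds\le C|O_i|.
$$
By Jensen's inequality the sum in (\ref{error}) is at most $C\varepsilon$. We conclude by Remark \ref{conclude}.
\end{proof}

\begin{cor}\label{explicit}
For every $p\in(0,1)$, equation (\ref{sde}) has a pathwise unique strong solution in each of the following cases:
\begin{itemize}
\item[(i)] $v$ changes sign locally finitely often, and $\{a=0\}$ has countable boundary.
\item[(ii)] $\sigma$ is locally H\"older in $(t,x)$ of order $\alpha>\frac12$, and $v$ is continuous without zeros.
\item[(iii)] $\sigma$ is as in (ii), and $v$ is $C^\infty$ and changes sign locally finitely often. In particular, $v$ may be any real analytic function on $[0,\infty)$.
\item[(iv)] $\sigma,b,\gamma$ are $C^\infty$, and $a$ and $v$ have no common zero of infinite order.
\end{itemize}
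\end{cor}
\begin{proof}
(i) By Lemma \ref{good}, $N$ lies in the boundary of $\{a=0\}$. So $V(N)$ is countable.

(ii) This is Lemma \ref{good}(i) and (iii).

(iii) By Lemma \ref{good}, $N\subset\{v=0\}$. So $V(N)$ consists of critical values of $V$. The critical values of a $C^k$ function of one variable form an ${\cal H}^{1/k}$-null set \cite[3.4.3]{Fed}. Take $k\ge1/\kappa$.

(iv) If $v$ does not vanish to infinite order at $t$, the proof of (iii) applies near $t$. Otherwise $|v|\le a^2$ near $t$, and Lemma \ref{good}(ii) applies.
\end{proof}

At $\alpha=\frac12$, part (ii) survives for weak skewness.
\begin{theo}\label{small}
Let $\sigma$ be locally $\frac12$-H\"older in $(t,x)$, and let $v$ be continuous without zeros. For every $T$ there is $\eta>0$, independent of $p$, such that $[0,T]$ is good whenever $\kappa>1-\eta$.
\end{theo}
\begin{proof}
We may assume that $v\le-c_0<0$ on $[0,T+1]$. The argument below applies to every subinterval, with the same $\eta$. Divide $[0,T]$ into intervals of small length $\varepsilon$. Let the $J_i$ be those which contain a zero of $a$, and drop the local time on them.

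Let $\tau$ be a stopping time. We condition on $\F_\tau$ and work on the event that $\tau\in\bigcup J_i$ and $Y_\tau=0$. Then $a^2(\tau+t)\le C(\varepsilon+t)$ for $t\le1$. Lemma \ref{zero}(i) gives
\begin{equation}\label{near}
E\sup_{t\le\varepsilon}Y_{\tau+t}^4\le C\varepsilon^4.
\end{equation}
Also $EZ_{\tau+\varepsilon}\le-c\varepsilon$. So $P(Y_{\tau+\varepsilon}\le-c\varepsilon)\ge c$ by the Paley--Zygmund inequality.

Let $\tau'$ be the first zero of $Y$ in $[\tau+\varepsilon,\tau+1]$, or $\tau+1$ if there is none. On $[\tau+\varepsilon,\tau']$ put
$$
R_t=Y_t^-,\qquad D_t=R_t+t-\tau,\qquad \phi_t=R_tD_t^{-\eta}.
$$
If $Y_{\tau+\varepsilon}<0$, then $R$ has drift at least $c_0-KR$, and $\sigma^2(t,Y)\le C_1D(1+R)$ with $C_1$ independent of $p$. Take $\eta=c_0/(c_0+1+C_1)$. By It\^o's formula the drift of $\phi$ is at least
$$
D^{-\eta}\{(1-\eta)c_0-KR-\eta-\eta C_1(1+R)\}\ge-(K+C_1)\phi.
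$$
Hence $E\phi_{\tau'}\ge c\varepsilon^{1-\eta}$. On the other hand $\phi_{\tau'}\le R_{\tau'}$, and $ER_{\tau'}\le CE[\tau'-\tau]$ by (\ref{near}) and Gronwall's inequality. Thus
\begin{equation}\label{wait}
E[\tau'-\tau|\F_\tau]\ge c\varepsilon^{1-\eta}.
\end{equation}

Let $\tau_1$ be the first zero of $Y$ in $\bigcup J_i$, and let $\tau_{j+1}$ be the first such zero at or after $\tau_j+\varepsilon$. The intervals $[\tau_j,\tau_j')$ are disjoint and lie in $[0,T+1]$. By (\ref{wait}), the expected number of finite $\tau_j$ is at most $C\varepsilon^{\eta-1}$. The same bound therefore holds for the expected number of $J_i$ which contain a zero of $Y$.

On $J_i$ the processes $Y$ and $Y^i$ agree up to the first zero of $Y$. Afterwards both satisfy (\ref{near}), since Lemma \ref{zero} also applies with $p=\frac12$. So the sum in (\ref{error}) is at most $C\varepsilon^{\kappa+\eta-1}$, and Remark \ref{conclude} applies.
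\end{proof}

\section{Non-uniqueness on a straight line}\label{three}
In this section $\gamma(t)=t$, and we consider
\begin{equation}\label{lin}
dX_t=\sigma(t,X_t)dW_t+(2p-1)d\ell^0_t(X-\gamma).
\end{equation}
We fix $p\in(\frac23,1)$ and put $\lambda=1-\kappa$, so that $\lambda>\kappa$.

The coefficient will be built from {\it phases}. A phase consists of a time interval $J=[r,r']$ and two levels $u<r$ and $u'\ge r'$. During the phase,
$$
\sigma(t,x)=H\,{\rm dist}(t,\R\setminus J)\,{\rm dist}(x,\R\setminus(u,u'))^{1/2},
$$
with a constant $H$. For $r\le t<r'$ the line lies strictly between $u$ and $u'$. Near these levels there is thus no local time term, and by \cite{YW} they are absorbing. A solution with $X_r\notin(u,u')$ does not move during the phase.

\begin{lem}\label{phase}
Let $\varepsilon>0$. If $H$ is large enough, every solution satisfies
\begin{itemize}
\item[(i)] $\displaystyle P(X_{r'}<u'|\F_r)\le\frac{(u'-X_r)^+}{u'-u}+\varepsilon$,
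\item[(ii)] $\displaystyle P(X_{r'}\ge u'|\F_r)\ge\frac{r-u-|J|}{r-u+\kappa(u'-r)}-\varepsilon$ \ on $\{X_r\ge r\}$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $X_r=x\in(u,u')$. Apply It\^o's formula to the increasing convex function $y\mapsto-\sqrt{u'-y+\delta}$ and let $\delta\downarrow0$. Since $(y-u)\wedge(u'-y)\ge(y-u)(u'-y)/(u'-u)$, we obtain
$$
H^2\int_J{\rm dist}(t,\R\setminus J)^2\,E[X_t-u;X_t<u']dt\le8(u'-u)^2.
$$
So there is $t\in J$ with $E[X_t-u;X_t<u']\le C/H^2$, where $C$ does not depend on $x$. Let $q=P(X_t=u')\le P(X_{r'}=u')$. As $X$ is a submartingale, $x-u\le q(u'-u)+C/H^2$. This proves (i). If $x\ge r$, then (\ref{z}) and $S(y)\le y$ give
$$
-|J|\le ES(X_t-t)\le q\kappa(u'-r)-(1-q)(r-u)+C/H^2,
$$
which proves (ii).
\end{proof}

\begin{theo}\label{line}
For every $p\in(\frac23,1)$ there is a compactly supported function $\sigma$, $\frac12$-H\"older in $(t,x)$, such that (\ref{lin}) with $X_0=0$ has two strong solutions with different laws.
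\end{theo}
\begin{proof}
{\it Step 1: the basic pattern.} Let $P_k=\prod_{i=k}^{n-1}\frac i{i+\kappa}$ for $1\le k\le n$. Then $P_{k+1}-P_k=\kappa P_k/k$, $P_n=1$, and $P_1\to0$ as $n\to\infty$. Since $\lambda>\kappa$, we can fix $n$ with
\begin{equation}\label{super}
\sum_{k=1}^n\frac\lambda kP_k\ge\frac\lambda\kappa(1-P_1)>1.
\end{equation}
Put $t_j=j\lambda/n$ and $x_j=1-j\kappa/n$ for $0\le j\le n$. Thus $t_n=x_n=\lambda$. Let $0<h<\lambda/n$. The intervals $[t_j,t_j+h]$, $j<n$, are kept free and are called {\it slots}. We use three kinds of phases.
\begin{itemize}
\item {\it Throw $j$}, for $0\le j<n$, occupies the first half of $[t_j+h,t_{j+1}]$. Its levels are $u=t_j+\lambda h$ and $u'=x_j$.
\item {\it Return $j$} occupies the second half. Its levels are $u=-L$ and $u'=t_{j+1}$.
\item {\it Relay $j$}, for $1\le j<n$, is a short phase beginning at time $x_j$. Its levels are $u=\lambda$ and $u'=x_{j-1}$.
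\end{itemize}
Let $q_j$ be the lower bound of Lemma \ref{phase}(ii) for throw $j$. Let $\rho_j$ be the product of these bounds for the relays $j,\dots,1$, with $\rho_0=1$. If $h\uparrow\lambda/n$, the relays shrink and $\varepsilon\downarrow0$, then
$$
q_j\to\frac{\lambda/n}{x_j-t_j}=\frac\lambda{n-j},\qquad\rho_j\to P_{n-j}.
$$
By (\ref{super}) we can fix $h$, the throws and the relays so that all these bounds are positive and $\Sigma:=\sum_{j<n}q_j\rho_j>1$. With $\rho=\min\rho_j$, fix $w>0$ such that
$$
(1-w-w/\rho)\Sigma\ge1.
$$
Finally take $L=4/w$, and choose the returns so that Lemma \ref{phase}(i) holds with $\varepsilon=w/2$. Let $\sigma_1$ be the coefficient given by these phases, extended by zero.

{\it Step 2: the coefficient.} Put $\sigma_0=0$, $T_0=[0,1]$, and
$$
\sigma_{k+1}(t,x)=\sigma_1(t,x)+\sum_{j<n}\sqrt h\,\sigma_k\Big(\frac{t-t_j}h,\frac{x-t_j}h\Big),\qquad T_{k+1}=\bigcup_{j<n}(t_j+hT_k).
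$$
This rescaling preserves the form of (\ref{lin}) and the $\frac12$-H\"older constant in $(t,x)$. Each $\sigma_k$ is a sum of rescaled phases which live on disjoint open time intervals. So the $\sigma_k$ are uniformly $\frac12$-H\"older, and they converge uniformly to a compactly supported $\frac12$-H\"older function $\sigma$. Moreover $\sigma_k=0$ on $T_k\times\R$, and $|T_k|=(nh)^k\to0$.

{\it Step 3: a solution which falls behind.} We claim that for the equation with coefficient $\sigma_k$, $X_0\le0$ implies $X_1\le\lambda$. For $k=0$ the solution is constant. Assume the claim for $k$ and consider $\sigma_{k+1}$. If $X_{t_j}\le t_j$, then $X_{t_j+h}\le t_j+\lambda h$ by scaling. Hence throw $j$ does not move $X$, and after return $j$ we have $X_{t_{j+1}}\le t_{j+1}$. So $X_\lambda\le\lambda$, and the relays do not move $X$. This proves the claim.

By Lemma \ref{compact}, applied to $X-\gamma$, the equation with coefficient $\sigma$ has a solution with $X_0=0$ and $X_1\le\lambda$ a.s.

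{\it Step 4: a solution which keeps up.} Add the drift $\I_{T_k}(t)$ to the equation with coefficient $\sigma_k$. We claim that now $P(X_1\ge1)\ge w$ for every starting point $x\ge0$. For $k=0$ we have $X_1=x+1$. Assume the claim for $k$ and consider $k+1$.

All phases have $u'\le1$, so $X_t\le(x\vee1)+1$. Also $EX_t\ge x$. Hence $E(1-X_t)^+\le2$, and Lemma \ref{phase}(i) for the returns gives
$$
P(X_{t_j}<t_j)\le2/L+w/2=w.
$$
Let $A_j$ be the event that $j$ is the first index for which $X\ge x_j$ at the end of throw $j$. We use the induction hypothesis in slot $j$, conditionally on $\F_{t_j}$, and then Lemma \ref{phase}(ii). This gives
$$
P(A_j)\ge\Big(1-w-\sum_{i<j}P(A_i)\Big)wq_j.
$$
All phases between throw $j$ and time $x_j$, including the rescaled ones, have $u'\le x_j$. So $X_{x_j}\ge x_j$ on $A_j$. The relays $j,\dots,1$ then yield
$$
P(X_1\ge1)\ge\sum_jP(A_j)\rho_j.
$$
If the left hand side were less than $w$, then $\sum P(A_j)<w/\rho$. The last two displays would give $P(X_1\ge1)\ge(1-w-w/\rho)w\Sigma\ge w$, a contradiction. This proves the claim.

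The added drift has total size $|T_k|\to0$. By Lemma \ref{compact}, equation (\ref{lin}) has a solution with $X_0=0$ and $P(X_1\ge1)\ge w$. Together with Step 3, this shows that the strong solutions $\underline X$ and $\overline X$ have different laws.
\end{proof}

\begin{rem}
For this $\sigma$, pathwise uniqueness holds when the parameter lies in $(0,p_1)$, for some $p_1>\frac12$. This follows from Lemma \ref{good}(i) and Theorem \ref{small}. Since $v\equiv-1$, the example also shows that the Hausdorff condition in Theorem \ref{criterion} cannot be omitted.
\end{rem}

\section{Non-uniqueness for smooth data via amplification of the skewness}\label{four}
Let $\beta=2p-1\in(0,1)$ and $m_0=\beta/2$. Constants in this section may depend on $\beta$. For a smooth curve $g$ and a Brownian motion $B$ we consider
\begin{equation}\label{sbm}
\xi_t=x+B_t+A_t,\qquad A=\beta\ell^0(\xi-g).
\end{equation}
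By Lemma \ref{good}(ii) the solution is unique. By Lemma \ref{lattice} it is nondecreasing in $x$.

Fix a smooth $\chi:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$, and put $C_k=1\vee\|\chi^{(k)}\|_\infty$. A smooth curve $g$ on $[0,1]$ has {\it size} $Q\ge2$ if it is constant near each endpoint and $|g^{(k)}|\le C_kQ^{k+1}$ for all $k\ge0$. It is an {\it $(m,Q)$-curve} if in addition
$$
\int_{-Q}^QE^x[A_1\wedge Q]dx\ge m.
$$
The next lemma shows that such a curve can do the work of any nonnegative drift of mass $m$.

\begin{lem}\label{average}
Suppose that there is an $(m,Q)$-curve $g$, with $m\ge m_0$. Let $2\le R\le\Lambda$. Let $\mu:[0,1]\times\R\to[0,\Lambda]$ be $\Lambda$-Lipschitz, with $\mu=0$ for $|x|>R$ and $\int\mu(t,x)dx=m$ for all $t$. Let
$$
\zeta_t=x+B_t+\int_0^t\mu(s,\zeta_s)ds.
$$
For $\varepsilon\in(0,1)$ there is a random curve $G$, independent of $B$, of size $Q'\in[\Lambda,(Qe^\Lambda/\varepsilon)^C]$, with $G(0)=0$, $G(1)=1$ and $|G|\le R+1$, such that the solution of (\ref{sbm}) for $G$ satisfies
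$$
E^x(\zeta_1-\xi_1)^+\le\varepsilon\quad\mbox{for all }x.
$$
\end{lem}
\begin{proof}
Let $n\ge4(Q^2+\Lambda)$, $t_j=j/n$, $s_j=t_j+n^{-2}$ and $\delta^2=n^{-1}-2n^{-2}$. Let $c_0,\dots,c_{n-1}$ be independent, with densities $\mu(t_j,\cdot)/m$. Put $G(t_j)=t_j$ and
$$
G(t)=c_j+\delta g((t-s_j)/\delta^2)\quad\mbox{on }I_j=[s_j,s_j+\delta^2].
$$
On the remaining intervals, each of length $n^{-2}$, interpolate by affine images of $\chi$. Then $|G|\le R+1$, and $G$ has size $Q'=n^2$.

Let ${\cal G}_j$ be generated by $c_0,\dots,c_{j-1}$ and by $B$ up to $t_j$. The variable $\xi^*=\xi_{t_j}+B_{s_j}-B_{t_j}$ is independent of $c_j$, and $\xi^*\le\xi_{s_j}$. Consider the solution on $I_j$ which starts from $\xi^*$. Let $\Delta_j$ be the increment of its term $A$, truncated at $\delta Q$, and set $\Delta_j=0$ if $|\xi^*-c_j|>\delta Q$. By monotonicity,
$$
\xi_{t_{j+1}}\ge\xi_{t_j}+B_{t_{j+1}}-B_{t_j}+\Delta_j.
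$$
Brownian scaling gives $E[\Delta_j^2|{\cal G}_j]\le2\Lambda(\delta Q)^3/m_0$ and
\begin{align*}
E[\Delta_j|{\cal G}_j,\xi^*]&=\frac{\delta^2}m\int_{-Q}^Q\mu(t_j,\xi^*-\delta y)E^y[A_1\wedge Q]dy\\
&\ge\delta^2\{\mu(t_j,\xi^*)-\Lambda\delta Q\}.
\end{align*}
Put $d_j=\zeta_{t_j}-\xi_{t_j}$ and $\Gamma_j=\int_{t_j}^{t_{j+1}}\mu(t,\zeta_t)dt-\Delta_j$. Then $d_j\le\Lambda$, $d_{j+1}\le d_j+\Gamma_j$, and
$$
E[\Gamma_j|{\cal G}_j]\le\frac\Lambda n|d_j|+C\Lambda^2Qn^{-3/2},\qquad E\Gamma_j^2\le C\Lambda^2Q^3n^{-3/2}.
$$
Since $(d_{j+1}^+)^2\le(d_j^++\Gamma_j)^2$, we get
$$
E(d_{j+1}^+)^2\le(1+2\Lambda/n)E(d_j^+)^2+C(\Lambda Q)^3n^{-3/2}.
$$
So $E(d_n^+)^2\le Ce^{2\Lambda}(\Lambda Q)^3n^{-1/2}$. Take the least admissible $n$ for which this is at most $\varepsilon^2$.
\end{proof}

From now on $\omega$ is a fixed smooth probability density supported in $[0,1]$.
\begin{lem}\label{amplify}
For every $m\ge m_0$ there is an $(m,Q)$-curve with $\log Q\le C(1+m)^C$.
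\end{lem}
\begin{proof}
For $g\equiv0$ the process $|\xi|$ is a reflected Brownian motion, so $\int_\R E^xA_1dx=\beta$. Thus $0$ is an $(m_0,Q)$-curve for large $Q$. We show that an $(m,Q)$-curve with $m\ge m_0$ yields an $(e^m-1,Q')$-curve with
\begin{equation}\label{step}
\log Q'\le C(\log Q+e^{6m}).
\end{equation}

Let $\nu=Me^m$, with $M\ge2$ to be chosen. Put $f(y)=m\nu^2\omega(\nu^2y)$ and $\mu(t,x)=f(x-\nu t)$. Define $u$ by $u(-\infty)=0$ and
$$
u'(y)=\int_y^\infty2f(z)\exp\Big(2\int_y^z(f-\nu)\Big)dz.
$$
Then $\frac12u''+(f-\nu)u'=-f$ and $0\le u'\le e^{2m}$. For $y\le0$ we have $u'(y)=e^{2\nu y}u'(0)$, and $u'(0)\ge e^{-2/\nu}(e^{2m}-1)$. For $y\ge\nu^{-2}$ the function $u$ equals a constant $u_\infty$. Hence
$$
e^{-2/\nu}\,\frac{e^{2m}-1}{2\nu}\le u_\infty\le\frac{e^{2m}}\nu=\frac\nu{M^2}.
$$
Let $F=\int_0^1\mu(t,\zeta_t)dt$. It\^o's formula gives
$$
E^xF=u(x)-E^xu(\zeta_1-\nu)\le u_\infty.
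$$
Let $\eta>0$ and $\nu^{-2}\le x\le(1-2\eta)\nu$. By Markov's inequality,
$$
P^x(\zeta_1-\nu>-\eta\nu)\le P^x(B_1+F>\eta\nu)\le\frac{1+u_\infty}{\eta\nu}\le\frac2{\eta M}.
$$
Therefore $E^xF\ge u_\infty(1-\frac2{\eta M}-e^{-2\eta\nu^2})$. Choose first $\eta$ small and then $M$ large, both depending only on $m_0$. We obtain
$$
\int_0^\nu E^xF\,dx\ge(1-3\eta)\frac{e^{2m}-1}2\ge(1+\eta)(e^m-1).
$$

Apply Lemma \ref{average} with $R=\nu+1$, $\Lambda=Ce^{6m}$ and $\varepsilon=\eta m_0/\nu$. Since $F\le Q'$ and $F-A_1=\zeta_1-\xi_1$, we have $A_1\wedge Q'\ge F-(\zeta_1-\xi_1)^+$. So the mean over $G$ of $\int_0^\nu E^x[A_1\wedge Q'|G]dx$ is at least $e^m-1$. Some realization of $G$ is thus an $(e^m-1,Q')$-curve, and (\ref{step}) holds.

Let $q(m)$ be the infimum of $\log Q$ over all $(m,Q)$-curves. It is nondecreasing. It is finite, because the iterates of $m\mapsto e^m-1$ starting from $m_0$ tend to infinity. For large $m$ we have $\log(1+m)\le m/2$, so (\ref{step}) gives $q(m)\le Cq(m/2)+C(1+m)^6$. Hence $q$ grows at most polynomially.
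\end{proof}

\begin{lem}\label{lift}
For every $k\ge1$ there is a curve $g_k$ of size $\exp(C\log^C(k+2))$, with $g_k(0)=0$, $g_k(1)=1$ and $|g_k|\le5$, such that $P^x(\xi_1<1)\le\frac1{4k^2}$ for all $x\ge0$.
\end{lem}
\begin{proof}
By monotonicity we may take $x=0$. Let $f(y)=m\omega(y+1)$, $\mu(t,x)=f(x-4t)$ and
$$
\psi(y)=\int_y^\infty\exp\Big(-8|z|-2\int_{-\infty}^zf\Big)dz.
$$
The expression $\frac12\psi''+(f-4)\psi'$ vanishes for $y<0$ and is at most $8e^{-2m}$ for $y>0$. Also $\psi(0)\le e^{-2m}$ and $\psi(-2)\ge e^{-16}$. It\^o's formula for $\psi(\zeta_t-4t)$ gives $P^0(\zeta_1\le2)\le9e^{16-2m}$.

Take $m=10+\log(3k)$, and apply Lemmas \ref{amplify} and \ref{average} with $R=4$, $\Lambda=Cm$ and $\varepsilon=1/(8k^2)$. Then
$$
P^0(\xi_1<1)\le P^0(\zeta_1\le2)+E^0(\zeta_1-\xi_1)^+\le\frac1{4k^2}.
$$
Some realization of $G$ satisfies the same bound.
\end{proof}

\begin{theo}\label{smooth}
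For every $p\in(0,1)\setminus\{\frac12\}$ there is $\gamma\in C^\infty([0,\infty))$ such that
\begin{equation}\label{bs}
X_t=\int_0^tX_sdW_s+(2p-1)\ell^0_t(X-\gamma)
\end{equation}
has a strong solution which is not identically zero. Since $X\equiv0$ is also a solution, both pathwise uniqueness and uniqueness in law fail.
\end{theo}
\begin{proof}
The zero process is a solution because $\gamma$ has no local time. Replacing $(X,\gamma)$ by $(-X,-\gamma)$, we may assume that $p>\frac12$. For $k\ge1$ put
$$
h_k=k^{-2/3},\qquad t_k=\sum_{j\ge k}h_j^2,\qquad x_k=-\sum_{j<k}h_j.
$$
Define $g=0$ on $[t_1,\infty)$ and
$$
g(t)=x_{k+1}+h_k\,g_k((t-t_{k+1})/h_k^2)\quad\mbox{on }[t_{k+1},t_k].
$$
Then $g$ is smooth on $(0,\infty)$, and $g(t_k)=x_k$. Let $\gamma(t)=e^{g(t)-t/2}$ and $\gamma(0)=0$. On $[t_{k+1},t_k]$ we have $\gamma\le\exp(5-k^{1/3})$. There, each derivative of $g$ is bounded by $\exp(C'\log^C(k+2))$, with $C'$ depending on its order. So all derivatives of $\gamma$ tend to zero as $t\downarrow0$, and $\gamma\in C^\infty([0,\infty))$.

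Let $\xi^n$ be the solution of (\ref{sbm}) for $g$, driven by $W$, which starts from $x_n$ at time $t_n$. By Lemma \ref{lift}, scaling and the Markov property,
$$
P(\xi^n_{t_1}\ge0)\ge1-\sum_{k\ge1}\frac1{4k^2}>\frac12.
$$
Put $X^n_t=e^{\xi^n_t-t/2}$ for $t\ge t_n$, and $X^n=\gamma$ on $[0,t_n]$. Tanaka's formula for $|X^n-\gamma|=\gamma|e^{\xi^n-g}-1|$ gives $d\ell^0(X^n-\gamma)=\gamma\,d\ell^0(\xi^n-g)$. Hence $X^n$ satisfies the equation of (\ref{bs}) on $[t_n,\infty)$.

Lemma \ref{compact} now applies to $Y^n=X^n-\gamma$, with
$$
e^n_t=-\theta(0)\int_0^{t\wedge t_n}\{\gamma\,dW-\gamma'ds\}.
$$
Any limit gives a solution of (\ref{bs}) with $P(X_{t_1}\ge e^{-t_1/2})\ge\frac12$. The strong solution $\overline X$ of Theorem \ref{exist} satisfies the same inequality.
\end{proof}

\end{document}
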